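# Wave problems in heterogeneous media via the Weierstrass approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blazek, Stolk and Symes showed that symmetric hyperbolic systems with memory and bounded measurable coefficients are well posed, and that a source with $k$ time derivatives yields a $C^{k-1}$ map from coefficients to traces. We give a short proof of this theorem, including its operator-coefficient form. For a source $e^{nt}g$, the equation is solved by inverting one stationary operator, and the solution is visibly smooth in the coefficients. By Weierstrass's theorem, sums of such sources are dense on $(-\infty,T]$. The energy inequality then gives existence, regularity and dependence on the coefficients in a single passage to the limit.

## 1. Introduction

We study the equation

$$Au'+Pu+Bu+Q*u=f \tag{1}$$

in a real Hilbert space $H$. Here $P$ is a fixed unbounded operator with domain $V$, and the coefficients $A,B,Q$ vary.

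For skew-adjoint $P$, the main theorem of Blazek, Stolk and Symes [1] says the following. If $f\in H^k_{\rm loc}(\mathbb R;H)$ is causal and $k\ge1$, then (1) has a unique causal solution in $C^k(\mathbb R;H)\cap C^{k-1}(\mathbb R;V)$. For $k\ge2$ and any bounded trace operator $S:V\to W$, the map $(A,B,Q)\mapsto Su\in C([0,T];W)$ is of class $C^{k-1}$. The solution also depends continuously on the coefficients under strong operator convergence.

### Known proofs

**Galerkin approximation.** The proof in [1] follows Lions–Magenes [2] and Stolk [3]. It obtains an energy identity for weak solutions by mollification and Ascoli's theorem, and existence by Galerkin approximation and weak compactness. It proves continuous dependence by passing from weak to pointwise weak to norm convergence, and then treats difference quotients. The $C^{k-1}$ assertion is written out only for $k=2$.

**Semigroups.** Kirsch and Rieder [4, 5] treat equations without a convolution term, with $P$ maximal monotone. They use semigroup generation, regularity theorems for mild solutions, and a separate remainder estimate for each derivative. In $C([0,T];H)$ they obtain one Fréchet derivative for $f\in W^{1,1}$. Their second derivative requires $f\in W^{3,1}$, an increase they call "unbalanced" [5, after Theorem 3.5].

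**Evolutionary equations.** Picard's theorem ([6]; [7, Theorem 6.2.1]) is the shortest route to well-posedness with memory that I know. It gives solutions in exponentially weighted $L^2$ spaces, using the Fourier–Laplace transform and the Paley–Wiener theorem. The variant in [8] avoids these tools by regularizing the space-time operator and identifying its adjoint. Waurick [9] proves continuous dependence on the coefficients in this framework. The pointwise-in-time bounds and the differentiability asserted in [1] need further arguments.

### What is new

The proof in Section 3 treats all these assertions together, for every $k$. It uses no Galerkin scheme, compactness, semigroup, Fourier transform, complex analysis or remainder estimate. Every estimate is made on classical solutions.

It also gives more than [1] states:

- The source may lie in $W^{k,1}_{\rm loc}$ instead of $H^k_{\rm loc}$.
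- The kernel $Q$ need not be symmetric, bounded or continuous.
- The operator $P$ may be maximal monotone.
- All derivatives are Fréchet derivatives, with explicit bounds.

In particular, $W^{2,1}$ suffices for the second derivative in [5].

The ingredients are classical. Combining an energy inequality with a dense set of solvable data goes back to Friedrichs [10], and the exponential weight is used as in [6]. The density of real exponentials in $L^1$ underlies the Widder–Arendt approach to Laplace transforms and semigroups; see Kisyński [11] and Chojnacki [12]. Smoothing in time to prove uniqueness is the device used in [1].

What I have not seen elsewhere is the use of exponential sums as a single dense class, independent of the coefficients, on which (1) and all its coefficient derivatives are solved explicitly.

## 2. The theorem

Let $P:V\subset H\to H$ be closed and densely defined, with

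$$\langle Pv,v\rangle\ge0\quad(v\in V),\qquad \langle P^*w,w\rangle\ge0\quad(w\in D(P^*)).$$

Domains carry their graph norms. Every maximal monotone operator satisfies these conditions. The case of [1] is $P^*=-P$.

**Coefficients.** Let $\mathcal M$ be the Banach space of triples $c=(A,B,Q)$ with $A=A^*\in\mathcal B(H)$, $B\in\mathcal B(H)$ and $Q\in L^1((0,\infty);\mathcal B(H))$. Its norm is $\|c\|=\|A\|+\|B\|+\|Q\|_{L^1}$. For $r\ge1$ define the open sets

$$U_r=\Big\{c:\ \|c\|<r,\ \inf_{\|v\|=1}\langle Av,v\rangle>1/r\Big\},\qquad U=\bigcup_{r\ge1} U_r .$$

With $(Q*u)(t)=\int_0^\infty Q(s)u(t-s)\,ds$, put

$$K_cu=Au'+Bu+Q*u,\qquad \kappa_c(n)=nA+B+\int_0^\infty e^{-ns}Q(s)\,ds .$$

Both are linear in $c$, and (1) reads $(P+K_c)u=f$.

**Solutions.** A function is *causal* if it vanishes for all sufficiently negative $t$. A causal $u\in L^1_{\rm loc}(\mathbb R;H)$ is a *weak solution* of (1) if

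$$\int\big(\langle u,P^*\phi-A\phi'\rangle+\langle Bu+Q*u-f,\phi\rangle\big)\,dt=0 \tag{2}$$

for all $\phi\in C_c^\infty(\mathbb R;D(P^*))$. For $P^*=-P$ this is the identity used in [1].

For $T>0$ let $I=(-\infty,T]$. Writing $C_b^m$ for functions with bounded continuous derivatives up to order $m$, define the Banach spaces

$$Y^0=C_b(I;H),\qquad Y^m=C_b^m(I;H)\cap C_b^{m-1}(I;V)\quad(m\ge1).$$

The norm in $Y^m$ is the largest of the $H$-valued supremum norms of $u,\dots,u^{(m)}$ and $Pu,\dots,Pu^{(m-1)}$.

**Theorem.** *Let $k\ge0$, and let $f\in W^{k,1}_{\rm loc}(\mathbb R;H)$ vanish for $t<0$. The following hold for every $T>0$.*

**(a)** *For each $c\in U$, equation (1) has exactly one causal weak solution $u_c$. It vanishes for $t\le0$ and belongs to $Y^k$. If $k\ge1$, it satisfies (1) at every $t$. For $i\le k$, the derivative $u_c^{(i)}$ is the causal weak solution with source $f^{(i)}$.*

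**(b)** *If $j+m\le k$, the map $c\mapsto u_c$ from $U$ to $Y^m$ is of class $C^j$ in the Fréchet sense. For $c\in U_r$,*

$$\|D^ju_c\|\le C\,j!\int_0^T\|f^{(j+m)}\|\,dt,\qquad C=(1+r\nu)e^{\nu T},\quad \nu=2r(r+1). \tag{3}$$

*If $k\ge1$, then $Du_c[h]$ is the causal weak solution with source $-K_hu_c$.*

**(c)** *If $c_i,c\in U_r$ and $\kappa_{c_i}(n)\to\kappa_c(n)$ strongly for each integer $n>\nu$, then $u_{c_i}\to u_c$ in $Y^k$.*

## 3. Proof

Besides Weierstrass's theorem and elementary Hilbert space theory, we use two facts of differential calculus [13, Chapter VIII].

- **(F1)** Inversion is $C^\infty$ on the set of isomorphisms between two Banach spaces. Its derivative at $L$ is $E\mapsto-L^{-1}EL^{-1}$.
- **(F2)** Suppose a sequence of Banach-space-valued $C^j$ maps on an open set is uniformly Cauchy, together with its derivatives up to order $j$. Then the limit is $C^j$, and its derivatives are the limits of the derivatives.

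Fix $r$ and $T$, take $\nu$ and $C$ from (3), and let $c$ range over $U_r$. Put

$$|f|_t=\int_{-\infty}^te^{-\nu s}\|f(s)\|\,ds,\qquad |f|=|f|_T,\qquad Jf(t)=\int_{-\infty}^tf(s)\,ds .$$

Let $X$ be the weighted $L^1$ space of functions $I\to H$ with norm $|\cdot|$. By Fubini's theorem and monotonicity of the weight,

$$|Q*f|_t\le\|Q\|_{L^1}|f|_t,\qquad |Jf|_t\le\nu^{-1}|f|_t,\qquad \|Jf(t)\|\le e^{\nu t}|f|_t. \tag{4}$$

The last two bounds also hold for scalar functions.

For $Z=H$ or $V$, let $\mathcal E(Z)$ be the space of finite sums $\sum e^{nt}z_n$, with integers $n>\nu$ and $z_n\in Z$.

### Step 1. The energy inequality

*Let $u\in Y^1$ be causal or belong to $\mathcal E(V)$, and put $f=(P+K_c)u$. Then*

$$|u|_t\le|f|_t,\qquad \|u(t)\|\le\nu e^{\nu t}|f|_t\qquad(t\le T). \tag{5}$$

Set $g=Au'+Pu=f-Bu-Q*u$ and $\mu(t)=\sup_{s\le t}\|u(s)\|$. We have

$$\langle Au,u\rangle'=2\langle g-Pu,u\rangle\le2\|g\|\,\|u\|.$$

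Integrating from $-\infty$ gives $\mu(t)^2\le2r\,\mu(t)\int_{-\infty}^t\|g\|$, and hence

$$\|u(t)\|\le2r\int_{-\infty}^t\|g\|. \tag{6}$$

Since $\nu=2r(r+1)$, it follows from (4) that

$$(r+1)|u|_t\le|g|_t\le|f|_t+r|u|_t .$$

Thus $|u|_t\le|f|_t$ and $|g|_t\le(r+1)|f|_t$. The right side of (6) is at most $2re^{\nu t}|g|_t$, which gives the second bound in (5).

### Step 2. Exponential sources

For $v\in V$ and $n>\nu$,

$$(P+K_c)(e^{nt}v)=e^{nt}\big(P+\kappa_c(n)\big)v .$$

For all $v\in H$ we have $\langle\kappa_c(n)v,v\rangle\ge(n/r-r)\|v\|^2\ge\|v\|^2$. So the closed operator $P+\kappa_c(n)$ is bounded below, hence injective with closed range. Its adjoint $P^*+\kappa_c(n)^*$ is injective for the same reason, so the range is all of $H$.

Therefore $P+K_c:\mathcal E(V)\to\mathcal E(H)$ has the inverse

$$G_c\Big(\sum e^{nt}g_n\Big)=\sum e^{nt}\big(P+\kappa_c(n)\big)^{-1}g_n .$$

The isomorphism $P+\kappa_c(n):V\to H$ is a continuous affine function of $c$. By (F1), for each $f\in\mathcal E(H)$ the map $c\mapsto G_cf$ is $C^\infty$ from $U_r$ to every $Y^m$, and $D(G_cf)[h]=-G_cK_hG_cf$. The product rule gives

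$$D^j(G_cf)[h_1,\dots,h_j]=(-1)^j\sum_{\sigma\in S_j}G_cK_{h_{\sigma(1)}}G_c\cdots K_{h_{\sigma(j)}}G_cf. \tag{7}$$

### Step 3. Counting derivatives

On $\mathcal E(H)$, the operators $G_c$ and $K_h$ commute with $d/dt$. Each $f\in\mathcal E(H)$ satisfies $f=Jf'$, so (4) gives $|f|\le|f'|$ and $\sup_I\|f\|\le e^{\nu T}|f'|$. We claim that

$$|G_cf|\le|f|,\qquad |K_hf|\le\|h\|\,|f'|,\qquad \|G_cf\|_{Y^m}\le C|f^{(m)}|. \tag{8}$$

The first bound is (5), and the second follows from (4). For the third, put $u=G_cf$. By (5), $\sup_I\|u^{(i)}\|\le\nu e^{\nu T}|f^{(m)}|$ for $i\le m$. For $i<m$, the equation $Pu^{(i)}=f^{(i)}-K_cu^{(i)}$ then gives $\sup_I\|Pu^{(i)}\|\le(1+r\nu)e^{\nu T}|f^{(m)}|$.

Apply (8) to each term of (7), using the third bound for the leftmost $G_c$. Each $K_h$ costs one time derivative, and the remaining factors $G_c$ cost nothing. As a $j$-linear map into $Y^m$, therefore,

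$$\|D^j(G_cf)\|\le C\,j!\,|f^{(j+m)}|\qquad\big(f\in\mathcal E(H),\ c\in U_r\big). \tag{9}$$

### Step 4. Density

*The space $\mathcal E(H)$ is dense in $X$.*

The functions $\varphi(t)g$, with $\varphi\in C_c(I)$ and $g\in H$, span a dense subspace of $X$. Fix such a $\varphi$ and an integer $n>\nu$. The function $x^{-n}\varphi(\log x)$ vanishes near $x=0$, so it extends continuously to $[0,e^T]$. By Weierstrass's theorem it is uniformly within $\varepsilon$ of a polynomial $\pi$. Setting $x=e^t$ gives

$$\|\varphi(t)g-e^{nt}\pi(e^t)g\|\le\varepsilon e^{nt}\|g\|\qquad(t\in I).$$

Since $e^{nt}\pi(e^t)g\in\mathcal E(H)$ and $e^{(n-\nu)t}$ is integrable on $I$, the claim follows.

### Step 5. The limit

Let $f$ be as in the theorem, so that $f=J^kf^{(k)}$. Choose $g_l\in\mathcal E(H)$ with $g_l\to f^{(k)}$ in $X$, and set $f_l=J^kg_l\in\mathcal E(H)$. By (4), $f_l^{(i)}\to f^{(i)}$ in $X$ for $i\le k$, and uniformly on $I$ for $i<k$.

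Apply (9) to $f_l-f_{l'}$. Whenever $j+m\le k$, the maps $c\mapsto G_cf_l\in Y^m$ and their derivatives up to order $j$ are uniformly Cauchy on $U_r$. By (F2),

$$u_c=\lim_{l\to\infty}G_cf_l$$

is a $C^j$ function of $c$ with values in $Y^m$. It satisfies (3), because $|f^{(j+m)}|\le\int_0^T\|f^{(j+m)}\|$.

The second bound in (5) passes to the limit. Since $|f|_t=0$ for $t\le0$, it shows that $u_c(t)=0$ there, for every $c$. The derivatives of $u_c$ in $t$ and in $c$ are therefore causal too.

Now consider the identities

$$(P+K_c)(G_cf_l)^{(i)}=f_l^{(i)}\quad(i\le k),$$

$$(P+K_c)\,D(G_cf_l)[h]=-K_hG_cf_l\quad(\text{if }k\ge1).$$

In each, the unknown converges uniformly on $I$ and the right side converges in $L^1_{\rm loc}$. Their weak forms (2) therefore pass to the limit, for test functions supported in $(-\infty,T)$. If $k\ge1$, convergence in $Y^1$ also gives (1) pointwise on $I$.

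For (c), fix $l$ and write $G_cf_l=\sum e^{nt}v_n$. Then

$$G_{c_i}f_l-G_cf_l=G_{c_i}\sum e^{nt}\big(\kappa_c(n)-\kappa_{c_i}(n)\big)v_n .$$

The sum is finite and its coefficients tend to zero as $i\to\infty$. By (8), the difference tends to zero in $Y^k$. Since $G_cf_l\to u_c$ in $Y^k$ uniformly on $U_r$, we get $u_{c_i}\to u_c$ in $Y^k$.

### Step 6. Uniqueness

Let $u\in L^1(I;H)$ be causal and satisfy (2) on $(-\infty,T)$ with $f=0$. For $\eta\in C_c^\infty(0,1)$, the function $v=\eta*u$ is smooth and causal on $I$. Taking $\phi(s)=\eta(t-s)w$ in (2) gives

$$\langle v(t),P^*w\rangle=-\langle K_cv(t),w\rangle\qquad\big(t\in I,\ w\in D(P^*)\big).$$

Since $P^{**}=P$, we have $v(t)\in V$ and $Pv=-K_cv$. The right side is bounded and continuous, so $v\in Y^1$. Step 1 gives $v=0$. Letting $\eta$ run through an approximate identity gives $u=0$.

In particular, the solutions constructed for different $r$ and $T$ agree. They define $u_c$ on all of $\mathbb R$ for every $c\in U$, and the theorem is proved. ∎

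## 4. The statements of Blazek, Stolk and Symes

Theorem numbers refer to the arXiv version of [1]. In this section $P^*=-P$.

### Well-posedness and differentiability

After a time translation, a causal source vanishes for $t<0$. By Cauchy–Schwarz, $H^k_{\rm loc}\subset W^{k,1}_{\rm loc}$ and $\big(\int_0^T\|g\|\big)^2\le T\int_0^T\|g\|^2$. The abstract coefficient space of [1] embeds continuously in $\mathcal M$.

For the symmetric hyperbolic system

$$a\,\partial_tu+p(\nabla)u+bu+q*u=f,\qquad p(\xi)=\sum_{i=1}^dp_i\xi_i, \tag{10}$$

take $H=L^2(\Omega;\mathbb R^N)$, and let $P$ be the skew-adjoint realization of $p(\nabla)$ assumed in [1]. Passing from $(a,b,q)\in L^\infty\times L^\infty\times L^1(\mathbb R_+;L^\infty)$, with $a$ symmetric, to multiplication operators is a bounded linear map into $\mathcal M$.

In both settings, each coefficient class with bounds $C_*,C^*,C_B,C_Q$ lands in some $U_r$, where $r$ depends only on those bounds. The results of [1] now follow as shown.

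| Result of [1] | Follows from |
|---|---|
| Theorem 5 (weak solutions) | (a), and (3) with $j=m=0$, $T=t$ |
| Theorems 1 and 6 (strong solutions, regularity) | (a), and (3) with $j=0$, $1\le m\le k$, $T=t$ |
| Theorem 8 (linearization) | (b) with $j=1$, $m=0$ |
| Theorems 2 and 9 ($C^{k-1}$ forward map) | (b) with $j=k-1$, $m=1$, composed with the bounded linear map $S:Y^1\to C([0,T];W)$ |

The right side of the estimate printed in Theorem 1 of [1] contains $\partial u/\partial t$. This is a misprint for $\partial f/\partial t$, as Theorem 6 there shows.

### Continuity (Theorems 7 and 3)

Theorem 7 assumes that $A_i\to A$ and $B_i\to B$ strongly, and that $Q_i*w\to Q*w$ in $L^2(I;H)$ for every $w$ that is square integrable on left half-lines. Taking $w=e^{nt}v$ shows that $\kappa_{c_i}(n)v\to\kappa_c(n)v$. So (c) applies.

Theorem 3 assumes uniform bounds, and that $|a_i-a|$, $|b_i-b|$ and $\int_0^t|q_i-q|\,ds$ tend to zero in measure, the last for each $t$. Here $\kappa_{c_i}(n)-\kappa_c(n)$ is multiplication by a matrix function $\rho_i$, and for every $t>0$,

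$$|\rho_i|\le n|a_i-a|+|b_i-b|+\int_0^t|q_i-q|\,ds+2C_Qe^{-nt}\quad\text{a.e.}$$

Thus the $\rho_i$ have a common bound $M$ and tend to zero in measure. For $v\in H$ and $\varepsilon>0$,

$$\|\rho_iv\|^2\le\varepsilon^2\|v\|^2+M^2\int_{\{|\rho_i|>\varepsilon\}}|v|^2\,dx .$$

The last integral tends to zero, so $\rho_iv\to0$ and (c) applies again.

### Finite speed (Theorem 4)

This by-product of [1] is not needed above, but we include it for completeness. As printed, its hypothesis with $t_0=T$ forces $f=0$ for all $t\le T$, so its conclusion follows from (3).

The intended statement concerns a backward cone. It requires local boundary conditions, since periodic conditions carry a wave instantly from one end of an interval to the other. Simo Tekeu and Waurick [14] prove it, under a locality assumption, for more general material laws. For (10), the classical local energy argument [10] suffices.

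**Proposition.** *Suppose $\chi V\subset V$ for all $\chi\in C_c^\infty(\mathbb R^d)$. Let $\tau>0$ satisfy $\tau a(x)+p(\xi)\ge0$ for a.e. $x$ and all unit vectors $\xi$. If $f\in W^{1,1}_{\rm loc}(\mathbb R;H)$ vanishes for $t<0$ and on the cone $|x-x_0|<\tau(t_0-t)$, then the causal solution of (10) vanishes on that cone.*

*Proof.* Let $\theta$ be smooth, bounded and nondecreasing, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Put

$$\chi(x,t)=\theta\Big(\tau(t_0-t)-\sqrt{|x-x_0|^2+\varepsilon}\Big).$$

Then $\chi f=0$. Also $a\chi_t+p(\nabla\chi)=-\theta'\cdot(\tau a+p(\xi))$ for a vector $\xi$ with $|\xi|<1$. By convexity, this matrix is nonpositive.

Since $P$ is skew-adjoint and extends $p(\nabla)$ on test functions, it acts as $p(\nabla)$ in the sense of distributions. By the Leibniz rule, $w=\chi u$ satisfies

$$aw'+Pw=\big(a\chi_t+p(\nabla\chi)\big)u-bw-\chi\,(q*u).$$

Let $\mu(t)=\sup_{s\le t}\|w(s)\|$. Because $\chi$ is nonnegative and nonincreasing in $t$, the last term has norm at most $\|Q\|_{L^1}\mu(t)$. Taking the inner product with $w=\chi u$ gives $\langle aw,w\rangle'\le2r\mu^2$. Hence $\mu(t)^2\le2r^2\int_0^t\mu^2$, and $w=0$ by Gronwall's inequality. Now let $\varepsilon\to0$. ∎
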